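\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Te}{Theorem}[section]
\newtheorem{Po}[Te]{Proposition}
\newtheorem{Lm}[Te]{Lemma}
\newcommand{\Bdm}{\noindent{\it Proof.}\ }
\newcommand{\Edm}{\ \rule{2mm}{2mm}\medskip}
\newcommand{\Rm}{\medskip\noindent\refstepcounter{Te}{\it Remark \theTe}\ \ }
\newcommand{\Ea}{\medskip\noindent\refstepcounter{Te}{\it Example \theTe}\ \ }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{\bf Dual numbers and Poincar\'e duality for homogeneous algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger and Marconnet~\cite{bm} proved a twisted Poincar\'e duality for the Hochschild
(co)homology of generalized Koszul AS-Gorenstein algebras of finite global dimension, and
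expressed the twist by means of the Yoneda algebra. We give a short self-contained proof,
in which the twist is found by applying the duality to bimodules of dimension two.
\end{abstract}

\section{Introduction}

AS-regular algebras~\cite{as}, that is, connected graded AS-Gorenstein algebras of finite
global dimension, play the role of polynomial rings in noncommutative projective geometry.
Like polynomial rings, they have a Poincar\'e duality between Hochschild cohomology and
homology, but the coefficients must be twisted by an automorphism. Van den
Bergh~\cite{vdb:exist,vdb:dual} determined this automorphism for quadratic Koszul algebras.
Berger and Marconnet~\cite{bm} did so for algebras with relations of any degree $N\geq 2$
which are Koszul in the sense of~\cite{b}. The purpose of this note is to prove their theorem
from elementary homological algebra.

The proof in~\cite{bm} is by explicit computation. Koszul $N$-complexes give a formula for the
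Yoneda product, a criterion for the Gorenstein property, and a bimodule resolution. The twist
is read on the last differential of that resolution, and the duality theorem
of~\cite{vdb:dual} is then invoked. It is now known that \emph{some} twist exists for every
AS-regular algebra, by work of Yekutieli and Zhang (\cite{yz}, Propositions 4.4 and 4.5; see
also Lemma 1.2 of~\cite{rrz1}, and~\cite{rr}). Identifying it is a separate problem. Reyes,
Rogalski and Zhang solve it without Koszulity, through Serre functors on triangulated
categories (\cite{rrz2}, Theorem 4.2). They assume that the algebra is noetherian, which the
algebras of~\cite{bm} need not be. Mori and Smith~\cite{ms} describe the twist by a
superpotential, taking the theorem of~\cite{bm} as their starting point.

Can the twist be found without knowing any differential of the minimal resolution? It can,
because a duality valid for all bimodules may be tested on very small ones. A class of degree
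one in the Yoneda algebra amounts to a morphism from the algebra to the dual numbers
$k[t]/(t^{2})$, and so provides a bimodule of dimension two. Duality for this bimodule forces
a connecting map to vanish. Written on Hochschild cochains, that map has only two terms, and
its vanishing is the desired formula, sign included.

The note is organized as follows. In Section 2, one application of the comparison theorem for
resolutions shows that the Yoneda algebra $E(A)=\Ext^{\ast}_{A}(k,k)$ is Frobenius. This fact
is due to Smith~\cite{smith} for quadratic Koszul algebras and to Lu, Palmieri, Wu and Zhang
in general (\cite{lpwz}, Corollary D); the generalized Koszul case is Corollary 5.12
of~\cite{bm}.

In Section 3, we obtain the duality with an unspecified twist. The ideas there are known ones.
Exactness is lifted from modules to bimodules by a filtration, as in Proposition 4.1
of~\cite{bm}, and the dual of a bimodule resolution is read as a resolution, which is the
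mechanism behind~\cite{vdb:dual}.

Section 4 contains the argument with dual numbers, which is new as far as we know. It
completes the proof of the following statement (Theorems 1.3 and 6.3 of~\cite{bm}).

\begin{Te}\label{main}
Let $A$ be a generalized Koszul $N$-homogeneous algebra over a field $k$. Suppose that $A$ is
AS-Gorenstein, of global dimension $D<\infty$. Then $E(A)$ is Frobenius. Let $\nu$ be its
automorphism defined by $xy=y\,\nu(x)$ for $x\in E(A)_{i}$, $y\in E(A)_{D-i}$. There is a
unique graded automorphism $\phi$ of $A$ whose component $\phi_{1}$ is the transpose of
$\nu_{1}$, and
$$HH^{i}(A,M)\cong HH_{D-i}(A,\,{}_{\varepsilon^{D+1}\phi}M)$$
for all $i$, naturally in the bimodule $M$. Here $\varepsilon(a)=(-1)^{m}a$ for $a\in A_{m}$.
\end{Te}

Bimodules need not be graded. A left (right) subscript means that the left (right) action is
composed with the indicated automorphism. None of the results quoted above is used in the
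proof. No Koszul complex, $N$-complex or derived category occurs, and Koszulity serves only
to ensure that $E(A)$ is finite dimensional.

\section{AS-Gorenstein algebras}

In the whole text, $A$ is a connected graded $k$-algebra with augmentation
$\pi:A\rightarrow k$, unadorned tensor products are over $k$, and $A^{e}=A\otimes A^{\circ}$.
We make two assumptions.
\begin{enumerate}
\item[(a)] $A$ has global dimension $D<\infty$ and is AS-Gorenstein: $\Ext_{A}^{i}(k,A)$,
computed in left modules, has dimension 1 for $i=D$ and is zero otherwise.
\item[(b)] Each $\Tor_{i}^{A}(k,k)$ is finite dimensional.
\end{enumerate}
The algebras of Theorem~\ref{main} satisfy (b). Indeed they are generated by the finite
dimensional space $A_{1}$, so each term of the minimal resolution of $k$ is finite
dimensional in each degree, and generalized Koszulity says that $\Tor_{i}^{A}(k,k)$ lives in
a single degree ($qN$ if $i=2q$, and $qN+1$ if $i=2q+1$).

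Let $P\rightarrow A$ be a minimal graded-free resolution of $A$ over the connected graded
algebra $A^{e}$. Thus $P_{i}=A\otimes W_{i}\otimes A$, $W_{0}=k$, and
$k\otimes_{A}P\otimes_{A}k$ has zero differential. The exact complex
$P\rightarrow A\rightarrow 0$ consists of free right modules, so it splits as a complex of
right modules. Hence
$$F=P\otimes_{A}k$$
is a free resolution of the left module $k$, and it is minimal. Likewise $k\otimes_{A}P$ is a
free resolution of the right module $k$. As $W_{i}\cong\Tor_{i}^{A}(k,k)$, the $P_{i}$ and
$F_{i}$ have finite rank and vanish for $i>D$.

Write $F^{\vee}=\Hom_{A}(F,A)$. Each $p\in F_{i}$ defines a morphism of right modules
$$\ev_{p}:F_{i}^{\vee}\rightarrow k,\qquad \alpha\mapsto\pi(\alpha(p)).$$
By minimality, the image of $F_{i-1}^{\vee}$ is contained in $F_{i}^{\vee}A_{\geq 1}$, a
subspace of codimension $\dim W_{i}$ on which every $\ev_{p}$ vanishes. For $i=D$, this image
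has codimension 1 by (a). So $W_{D}$ is a line $kw$, and (a) says that
\begin{equation}\label{res}
0\longrightarrow F_{0}^{\vee}\longrightarrow\cdots\longrightarrow F_{D}^{\vee}
\stackrel{\ev_{w}}{\longrightarrow}k\longrightarrow 0
\end{equation}
is a free resolution of the right module $k$. Dualizing it gives back $F$, whence
\begin{equation}\label{right}
\Ext^{i}_{A^{\circ}}(k,A)\cong H_{D-i}(F).
\end{equation}
Thus $A$ is AS-Gorenstein on the right as well.

Set $E=E(A)$. By minimality, $E_{i}=\Hom_{A}(F_{i},k)$; in particular $\dim E_{D}=1$. The
Yoneda product of $x\in E_{i}$ and $y\in E_{j}$ is $xy=x\circ h_{i+j}$, where
$h_{n}:F_{n}\rightarrow F_{n-j}$ are any $A$-linear maps commuting with the differentials and
such that $\pi\circ h_{j}=y$.

\begin{Po}\label{frob}
The products $E_{i}\times E_{D-i}\rightarrow E_{D}$ are perfect pairings, so that $E$ is a
Frobenius algebra.
\end{Po}
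\Bdm
Take $x\neq 0$ in $E_{i}$, and $p\in F_{i}$ with $x(p)\neq 0$. Apply the comparison theorem to
the complex of free modules
$\cdots\rightarrow F_{i-1}^{\vee}\rightarrow F_{i}^{\vee}$, augmented by $\ev_{p}$, and to the
resolution (\ref{res}). It gives a chain map $F_{i-n}^{\vee}\rightarrow F_{D-n}^{\vee}$,
$n\geq 0$, over the identity of $k$. Since the modules are free of finite rank, this is the
dual of a chain map $h_{D-n}:F_{D-n}\rightarrow F_{i-n}$. The condition over $k$ reads
$\ev_{h_{D}(w)}=\ev_{p}$, that is, $h_{D}(w)\equiv p$ modulo $A_{\geq 1}F_{i}$. For
$y=\pi\circ h_{D-i}\in E_{D-i}$, we find
$$(xy)(w)=x(h_{D}(w))=x(p)\neq 0.$$
So $E_{i}\rightarrow (E_{D-i})^{\ast}$ is injective for every $i$. Exchanging $i$ and $D-i$
shows that the two dimensions agree.
\Edm

Consequently there is a unique graded linear bijection $\nu$ of $E$ such that
\begin{equation}\label{nu}
xy=y\,\nu(x),\qquad x\in E_{i},\ y\in E_{D-i}.
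\end{equation}
It is an algebra automorphism, because $xx'y=x'y\,\nu(x)=y\,\nu(x)\nu(x')$ in total degree
$D$. Relation (\ref{nu}) says that the pairing identifies the bimodules $E_{\nu}$ and
$E^{\ast}$. In~\cite{bm}, the Yoneda product is $(-1)^{ij}xy$ in our notation. This sign is
symmetric in $i$ and $j$, so it affects neither Proposition~\ref{frob} nor $\nu$.

\section{The dual bimodule resolution}

\begin{Lm}\label{nak}
Let $C$ be a complex of graded-free left $A$-modules, each of them bounded below, with
differential of internal degree $0$. If $k\otimes_{A}C$ is exact, so is $C$. The same holds
for right modules.
\end{Lm}
\Bdm
The subcomplexes $A_{\geq m}C$ filter $C$, with exact quotients
$A_{m}\otimes(k\otimes_{A}C)$. On each term and in each internal degree, the filtration is
finite.
\Edm

For bimodules $L$ and $M$, the space $L\otimes_{A^{e}}M$ is the quotient of $L\otimes M$ by
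the relations $alb\otimes m=l\otimes bma$. Consider the complex
$$Q=\Hom_{A^{e}}(P,A\otimes A).$$
The Hom is taken for the outer actions on $A\otimes A$, and the inner actions
$a\cdot(r\otimes s)\cdot b=rb\otimes as$ make $Q$ a complex of graded-free bimodules of finite
rank, in degrees $0,\ldots,D$. Since the $P_{i}$ are free of finite rank, the map
$(r\otimes s)\otimes m\mapsto rms$ induces an isomorphism of complexes
\begin{equation}\label{eval}
Q\otimes_{A^{e}}M\cong\Hom_{A^{e}}(P,M)
\end{equation}
for every bimodule $M$. For the same reason,
\begin{align*}
k\otimes_{A}Q&\cong\Hom_{A^{e}}(P,A\otimes k)\cong\Hom_{A}(P\otimes_{A}k,A),\\
Q\otimes_{A}k&\cong\Hom_{A^{e}}(P,k\otimes A)\cong\Hom_{A^{\circ}}(k\otimes_{A}P,A).
\end{align*}
By (a) and (\ref{right}), the cohomology of each of these two complexes is a line, placed in
degree $D$.

\begin{Po}\label{dual}
There is a graded automorphism $\sigma$ of $A$ such that
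$$HH^{i}(A,M)\cong HH_{D-i}(A,\,{}_{\sigma}M)$$
for all $i$, naturally in the bimodule $M$.
\end{Po}
\Bdm
As $\dim W_{D}=1$, the bimodule $Q^{D}$ has a homogeneous generator $u$. Its class generates,
hence spans, each of the lines $H^{D}(k\otimes_{A}Q)$ and $H^{D}(Q\otimes_{A}k)$. View $A$ as a
complex concentrated in cohomological degree $D$, with 1 in the internal degree of $u$. The
chain map $A\rightarrow Q$, $a\mapsto au$, becomes a quasi-isomorphism under
$k\otimes_{A}-$. By Lemma~\ref{nak} applied to its cone, it is a quasi-isomorphism.
Symmetrically, so is $a\mapsto ua$.

Thus $Q$ is a resolution of the bimodule $U=H^{D}(Q)$, and the class $\bar{u}$ is a basis of
$U$ on either side. The rule $a\bar{u}=\bar{u}\,\sigma(a)$ therefore defines a graded algebra
automorphism $\sigma$, and $a\mapsto a\bar{u}$ is a bimodule isomorphism from $A$ to
$U_{\sigma}$. So $Q_{\sigma}$ is a free bimodule resolution of $A$, with $Q^{i}_{\sigma}$ in
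homological degree $D-i$. The complexes $Q\otimes_{A^{e}}M$ and
$Q_{\sigma}\otimes_{A^{e}}{}_{\sigma}M$ are the same quotient of $Q\otimes M$. Hence
(\ref{eval}) gives
$$HH^{i}(A,M)\cong H^{i}(Q_{\sigma}\otimes_{A^{e}}{}_{\sigma}M)
\cong HH_{D-i}(A,\,{}_{\sigma}M),$$
and these isomorphisms are natural in $M$.
\Edm

\section{Poincar\'e duality}

It remains to relate $\sigma$ to $\nu$. We now compute $E$ from the bar resolution
$A\otimes A^{\otimes n}$, $n\geq 0$, of the left module $k$. Applying $\Hom_{A}(-,k)$ to it
yields the Hochschild cochain complex of the trivial bimodule $k$, so that $E=HH^{\ast}(A,k)$.
A cocycle $y$ of degree $j$ lifts to the chain map
$$a_{0}\otimes\cdots\otimes a_{n}\mapsto
(a_{0}\otimes\cdots\otimes a_{n-j})\,y(a_{n-j+1},\ldots,a_{n}),$$
so the Yoneda product is the usual cup product
$$(xy)(a_{1},\ldots,a_{i+j})=x(a_{1},\ldots,a_{i})\,y(a_{i+1},\ldots,a_{i+j}).$$
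The space $E_{1}$ consists of the linear forms $f$ on $A$ such that
$f(ab)=\pi(a)f(b)+f(a)\pi(b)$. It is stable under $f\mapsto f\circ\sigma$.

\begin{Lm}\label{key}
For every $f\in E_{1}$, one has $\nu(f)=(-1)^{D+1}f\circ\sigma$.
\end{Lm}
\Bdm
We may suppose $D\geq 1$, since otherwise $E_{1}=0$. The map $\lambda=\pi+tf$ is an algebra
morphism from $A$ to $k[t]/(t^{2})$. Make $M=k[t]/(t^{2})$ a bimodule by
$$a\cdot m\cdot b=\lambda(a)\,m\,\lambda(\sigma(b)).$$
The dual numbers are commutative, so the left and right actions on ${}_{\sigma}M$ coincide.
Therefore $HH_{0}(A,{}_{\sigma}M)=M$, and Proposition~\ref{dual} gives
$$\dim HH^{D}(A,M)=2.$$
The bimodules $kt$ and $M/kt$ are both trivial, so there is an exact sequence
$$E_{D-1}\stackrel{\delta}{\longrightarrow}E_{D}\longrightarrow HH^{D}(A,M)
\longrightarrow E_{D}.$$
As $\dim E_{D}=1$, the connecting map $\delta$ must be zero.

To compute $\delta$, view a cocycle $y:A^{\otimes(D-1)}\rightarrow k$ as a cochain with values
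in $k1\subset M$, and take its Hochschild coboundary. The coefficient of 1 vanishes because
$y$ is a cocycle. Only the two extreme terms $a_{1}\cdot y(a_{2},\ldots,a_{D})$ and
$(-1)^{D}y(a_{1},\ldots,a_{D-1})\cdot a_{D}$ contribute to the coefficient of $t$, which is
$$f(a_{1})\,y(a_{2},\ldots,a_{D})+(-1)^{D}\,y(a_{1},\ldots,a_{D-1})\,f(\sigma(a_{D})).$$
So $\delta=0$ means that
$$fy=(-1)^{D+1}\,y\,(f\circ\sigma)\qquad\text{for all } y\in E_{D-1}.$$
We conclude by (\ref{nu}) and Proposition~\ref{frob}.
\Edm

\noindent{\it Proof of Theorem~\ref{main}.}\
We saw that $A$ satisfies (a) and (b), so $E$ is Frobenius by Proposition~\ref{frob}. Since $A$
is generated by $A_{1}$, restriction identifies $E_{1}$ with $A_{1}^{\ast}$, and a graded
automorphism of $A$ is determined by its component of degree 1. By Lemma~\ref{key}, the
automorphism $\phi=\varepsilon^{D+1}\sigma$ satisfies $f\circ\phi_{1}=\nu_{1}(f)$ for all
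$f\in A_{1}^{\ast}$. In other words, $\phi_{1}$ is the transpose of $\nu_{1}$. As
$\sigma=\varepsilon^{D+1}\phi$, Proposition~\ref{dual} is the required duality.
\Edm

\Rm
Generation in degree 1 was needed only to pass from Lemma~\ref{key} to the wording of
Theorem~\ref{main}. Moreover, by a result of Stephenson and Zhang (\cite{sz}, Proposition
3.1), the trivial module of any AS-regular algebra has a finite resolution by free modules of
finite rank, so that (b) is automatic. Hence Proposition~\ref{dual} and Lemma~\ref{key} hold
for all AS-regular algebras, over any field. In particular, the formula for $\nu_{1}$
in~\cite{rrz2} does not require the noetherian hypothesis.

\Ea
The quantum plane offers a check on the conventions. It has generators $x_{1}$, $x_{2}$ and
the relation $x_{1}x_{2}=qx_{2}x_{1}$, $q\neq 0$, and $D=2$. Evaluating cup products on the bar
cycle $x_{1}\otimes x_{2}-qx_{2}\otimes x_{1}$ gives $(x_{1}^{\ast})^{2}=(x_{2}^{\ast})^{2}=0$
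and $x_{2}^{\ast}x_{1}^{\ast}=-q\,x_{1}^{\ast}x_{2}^{\ast}$. So
$\nu(x_{1}^{\ast})=-q^{-1}x_{1}^{\ast}$, $\nu(x_{2}^{\ast})=-qx_{2}^{\ast}$, and the theorem
yields $\sigma(x_{1})=q^{-1}x_{1}$, $\sigma(x_{2})=qx_{2}$. On the other side, the classical
Koszul resolution presents $HH^{2}(A,M)$ as the quotient of $M$ by the span of the elements
$x_{1}m-qmx_{1}$ and $mx_{2}-qx_{2}m$. This is indeed $HH_{0}(A,{}_{\sigma}M)$.

\end{document}
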